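\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Nodd}{N^{\mathrm{odd}}}
\newcommand{\Neven}{N^{\mathrm{even}}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Dyck}{Dyck}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Pattern-avoiding Mallows permutations by coin tossing]
{Limit shapes for pattern-avoiding Mallows permutations\\ by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

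\begin{abstract}
Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida found the permuton limits of Mallows permutations with parameter $\ee^{\beta/n}$ conditioned to avoid $231$ or $321$.
We give a short elementary proof of their two theorems, for every real $\beta$ and with almost sure convergence under any coupling.
For both patterns, the law of the permutation is bounded by $O(n^2)$ times the law of $2n$ independent coin tosses, and the limit is read from the biases of the coins.
The same comparison gives the logarithms of the partition functions up to $O(\log n)$ when $\beta\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
{\em Constrained Mallows permutations.}
A permutation $\sigma$ of $[n]=\{1,\dots,n\}$ contains the pattern $321$ if $\sigma(k)<\sigma(j)<\sigma(i)$ for some $i<j<k$, and it contains $231$ if $\sigma(k)<\sigma(i)<\sigma(j)$ for some $i<j<k$.
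Let $\Av_n(\alpha)$ be the set of permutations of $[n]$ that do not contain $\alpha$, and let $\inv(\sigma)$ count the pairs $i<j$ with $\sigma(i)>\sigma(j)$.
Given $\beta\in\R$ and $\alpha\in\{231,321\}$, we consider the random permutation $\tau_n^{\beta,\alpha}$ with law
\[
 \PP(\tau_n^{\beta,\alpha}=\sigma)=\frac{\ee^{\beta\inv(\sigma)/n}}{Z_n^{\beta,\alpha}},\qquad \sigma\in\Av_n(\alpha),
\]
where $Z_n^{\beta,\alpha}$ is the sum of the weights.

This model was introduced by Budzinski, Dubach, F\'eray, Kammoun and Ma\"ida \cite{BDFKM}, who determined its limit shape.
Their proof, the only one we know of, has three stages for each pattern.
They parametrize all $\alpha$-avoiding permutons, derive a large deviation principle on the parameter space from Mogulskii's theorem, and solve the variational problem given by Varadhan's lemma.
\medskip

{\em Conditioned independent variables.}
Another route to limit shapes, familiar for integer partitions since Fristedt \cite{Fristedt}, is to write the model as independent variables conditioned on an event that is not too unlikely.
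Two instances are close to our argument.
Melczer, Panova and Pemantle \cite[Section 4]{MPP} recover the limit shape of partitions in a rectangle by setting an exponential tail bound against the polynomial cost of the conditioning.
Labb\'e \cite[Section 2]{Labbe} studies area-weighted bridges through a product of Bernoulli laws of the kind we use below.
Both estimate the cost of the conditioning by a local limit theorem.
The limit shape of area-weighted bridges, in our regime but with no positivity constraint, can be found in the work of Beltoft, Boutillier and Enriquez \cite{BBE}.
\medskip

{\em Our contribution.}
We show that this route leads to a short proof of the limit shape theorems of \cite{BDFKM}, in which none of the three stages is needed.
The only probabilistic tools are Hoeffding's inequality and the Borel--Cantelli lemma, and they are applied to both patterns at once.
The parametrizations and large deviation principles of \cite{BDFKM} also describe atypical permutations. We neither use nor reprove them.

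\subsection{Main results: limit shapes and partition functions}
For a measure $\nu$ on $[0,1]$, we write $(g(x),h(x))_\#\nu$ for its image under $x\mapsto(g(x),h(x))$.
The diagonal permuton is $(x,x)_\#\Leb$, and convergence to a permuton is defined in Section~\ref{ssec:permutons}.
The next two statements are Theorems 6 and 7 of \cite{BDFKM}.
In both, the permutations of different sizes may be coupled arbitrarily.

\begin{thm}\label{thm:231}
If $\beta>0$, then $\tau_n^{\beta,231}$ converges almost surely to
\[
 \mu^{231}_\beta:=\big(x,f^{231}_\beta(x)\big)_\#\min\big(1,(f^{231}_\beta)'(x)\big)\,\dd x
 +(x,1-x)_\#\max\big(0,1-(f^{231}_\beta)'(x)\big)\,\dd x,
\]
where
\[ f^{231}_\beta(x):=1-\frac1\beta\log\big(1+\ee^\beta-\ee^{\beta x}\big). \]
If $\beta\le0$, it converges almost surely to the diagonal permuton.
\end{thm}

\begin{thm}\label{thm:321}
If $\beta>0$, then $\tau_n^{\beta,321}$ converges almost surely to
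\[
 \mu^{321}_\beta:=\big(x,f^{321}_\beta(x)\big)_\#\frac{\dd x}{1+\ee^{\beta(1/2-x)}}
 +\big(f^{321}_\beta(x),x\big)_\#\frac{\dd x}{1+\ee^{\beta(1/2-x)}},
\]
where
\[ f^{321}_\beta(x):=\frac12+\frac1\beta\log\left(\frac{\ee^{\beta x}+\ee^{\beta/2}}{1+\ee^{\beta/2}+\ee^\beta-\ee^{\beta x}}\right). \]
If $\beta\le0$, it converges almost surely to the diagonal permuton.
\end{thm}

As in \cite{BDFKM}, the starting point is that the number of inversions is a linear function of a suitable encoding.
Three observations then shorten the proof.
\begin{enumerate}
\item The two models are essentially the same random Dyck path, weighted by its area. The parameter of the path is $\theta=\beta$ for $231$ and $\theta=\beta/2$ for $321$. One estimate serves both patterns, provided that it counts odd and even steps separately.
\item This path is a sequence of independent steps conditioned to be a Dyck path. A symmetry and a cyclic shift show that the conditioning event has probability at least $1/(4n^2)$. Hence the path follows the mean of the independent steps, and there is nothing to optimize.
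\item Only this one limit path has to be turned into a permuton. For $321$ this is a matter of comparing ranks. For $231$, the limit path visits each level at most twice. This confines the permuton to two curves, and the uniform marginals fix the mass on each.
\end{enumerate}

The proof also yields the following estimate. Put $\Lambda(\theta):=\int_{-1}^1\log(1+\ee^{\theta s})\,\dd s$.

\begin{prop}\label{prop:Z}
For fixed $\beta\ge0$,
\[
 \log Z_n^{\beta,231}=n\Lambda(\beta)+O(\log n),\qquad \log Z_n^{\beta,321}=n\Lambda(\beta/2)+O(\log n).
\]
For $\beta<0$ and either pattern, $\frac1n\log Z_n^{\beta,\alpha}\to\log4$.
\end{prop}

The leading terms are those of \cite[Proposition 8]{BDFKM}, as one sees by substituting $y=\ee^{\theta s}$ and, for $231$, integrating by parts.

\begin{rem}
The other four patterns of length $3$ follow by symmetry.
Taking inverses preserves $\inv$ and exchanges $231$ with $312$.
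Reading a permutation backwards changes $\beta$ into $-\beta$ and turns $321$, $231$, $312$ into $123$, $132$, $213$.
\end{rem}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes the notation and parametrizes the two limit curves.
Section~\ref{sec:lln} proves the estimate on Dyck paths.
Sections~\ref{sec:321} and~\ref{sec:231} deduce the two theorems for $\beta>0$.
Section~\ref{sec:negative} treats $\beta\le0$ and the partition functions.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Permutons and inversions}\label{ssec:permutons}
A permuton is a probability measure on $[0,1]^2$ whose two marginals are uniform.
Permutations $\sigma_n$ of $[n]$ converge to a permuton $\mu$ if the measures
\[ \mu_{\sigma_n}:=\frac1n\sum_{i=1}^n\delta_{(i/n,\,\sigma_n(i)/n)} \]
converge weakly to $\mu$.
The usual definition spreads each atom over a square of side $1/n$, which does not affect weak limits.
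Every subsequential limit of $(\mu_{\sigma_n})$ is a permuton. By compactness, convergence to $\mu$ holds as soon as all these limits equal $\mu$.

For a permutation $\sigma$, let $\ell_i:=\#\{j<i:\sigma(j)>\sigma(i)\}$ and $r_i:=\#\{j>i:\sigma(j)<\sigma(i)\}$.
Both $i-1-\ell_i$ and $\sigma(i)-1-r_i$ count the indices $j<i$ with $\sigma(j)<\sigma(i)$. Hence
\begin{equation}\label{eq:lr}
 i-\sigma(i)=\ell_i-r_i,\qquad\text{and}\qquad \sum_i\ell_i=\sum_ir_i=\inv(\sigma).
\end{equation}

\subsection{Paths}
A path is a word $w\in\{+1,-1\}^{2n}$, whose letters are called up and down steps.
Its heights are $h_k:=w_1+\dots+w_k$, with $h_0=0$, and its area is
\[ \area(w):=\sum_{k=1}^{2n}h_k=\sum_{k=1}^{2n}(2n+1-k)\,w_k. \]
It is a \emph{bridge} if $h_{2n}=0$, and a \emph{Dyck path} if moreover all its heights are nonnegative.
We write $\Dyck_n$ for the set of Dyck paths with $2n$ steps.
For $i\in[n]$, let
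\[ \Nodd_i:=\#\{j\le i:w_{2j-1}=+1\},\qquad \Neven_i:=\#\{j\le i:w_{2j}=+1\}. \]

\subsection{The limit curves}
For $\theta\ge0$ and $t\in[0,1]$, set
\[
 p(t):=\frac1{1+\ee^{\theta(2t-1)}},\qquad U(t):=2\int_0^tp(s)\,\dd s,\qquad D(t):=2\int_0^t(1-p(s))\,\dd s=2t-U(t).
\]
Below, $p(t)$ is the probability of an up step at time $2nt$, so that $nU(t)$ and $nD(t)$ approximate the mean numbers of up and down steps until then.
Since $p(1-t)=1-p(t)$, the functions $U$ and $D$ are increasing diffeomorphisms of $[0,1]$, and
\begin{equation}\label{eq:sym}
 D(1-t)=1-U(t).
\end{equation}

\begin{lem}\label{lem:curves}
For $\theta>0$, we have $f^{231}_\theta=D\circ U^{-1}$ and $f^{321}_{2\theta}=U^{-1}\circ D$.
\end{lem}

\begin{proof}
Integration gives
\[
 \ee^{\theta U(t)}=\frac{1+\ee^\theta}{1+\ee^{\theta(1-2t)}},\qquad
 \ee^{\theta D(t)}=\frac{\ee^\theta+\ee^{2\theta t}}{1+\ee^\theta}.
\]
Thus $1+\ee^\theta-\ee^{\theta U(t)}=\ee^{\theta(1-D(t))}$, that is, $f^{231}_\theta(U(t))=D(t)$.
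Next, the equation $U(y)=D(x)$ reads $1+\ee^{\theta(1-2y)}=(1+\ee^\theta)^2/(\ee^\theta+\ee^{2\theta x})$, and its solution is $y=f^{321}_{2\theta}(x)$.
\end{proof}

\section{A law of large numbers for area-weighted Dyck paths}\label{sec:lln}

Fix $\theta\ge0$, and measure the deviation of a path from the profile $U$ by
\[
 \Delta(w):=\max_{i\in[n]}\ \max\Big(\big|\Nodd_i-\tfrac n2U(\tfrac in)\big|,\ \big|\Neven_i-\tfrac n2U(\tfrac in)\big|\Big).
\]

\begin{prop}\label{prop:lln}
Let $c\ge0$. For each $n$, let $W_n$ be a random element of $\Dyck_n$, chosen with probability proportional to a weight $\omega_n$ such that
\begin{equation}\label{eq:weight}
 \Big|\log\omega_n(w)-\frac{\theta}{2n}\area(w)\Big|\le c\qquad\text{for all }w\in\Dyck_n.
\end{equation}
Then, for every $\eps>0$,
\begin{equation}\label{eq:tail}
 \PP\big(\Delta(W_n)>\eps n+1\big)\le16\,\ee^{2c}\,n^3\,\ee^{-2\eps^2n}.
\end{equation}
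In particular, $\Delta(W_n)=o(n)$ almost surely, under any coupling.
\end{prop}

\begin{proof}
\emph{Step 1: independent steps.}
Put $t_k:=(k-\frac12)/(2n)$. Let $Q$ be the law on $\{+1,-1\}^{2n}$ under which the steps are independent and $w_k=+1$ with probability $p(t_k)$.
Since $p(t)/(1-p(t))=\ee^{\theta(1-2t)}$, we have
\[
 Q(w)=\frac1{K_n}\exp\Big(\theta\sum_{k=1}^{2n}(\tfrac12-t_k)w_k\Big),\qquad K_n:=\prod_{k=1}^{2n}2\cosh\big(\theta(\tfrac12-t_k)\big).
\]
For a bridge, $\sum_kw_k=0$, so $\area(w)=\sum_k(n+\frac12-k)w_k=2n\sum_k(\frac12-t_k)w_k$. Therefore
\begin{equation}\label{eq:Q}
 Q(w)=\frac1{K_n}\exp\Big(\frac\theta{2n}\area(w)\Big)\qquad\text{for every bridge }w.
\end{equation}

\emph{Step 2: Dyck paths are not rare.}
A path is a bridge exactly when the number of up steps in its first half equals the number of down steps in its second half.
Under $Q$ these two numbers are independent. They have the same law $(q_0,\dots,q_n)$, because $1-p(t_{2n+1-k})=p(t_k)$.
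By the Cauchy--Schwarz inequality, the probability of a bridge is $\sum_jq_j^2\ge1/(n+1)$.

Now take a bridge $w$, and let $m$ be the first time at which its height is minimal.
As in the cycle lemma \cite{DM} and Vervaat's transform \cite{Vervaat}, consider $w':=(w_{m+1},\dots,w_{2n},w_1,\dots,w_m)$.
Its heights at times $1,\dots,2n$ are the numbers $h_k-h_m$, $k\in[2n]$, in shifted order.
So $w'$ is a Dyck path, and $\area(w')\ge\area(w)$ because $h_m\le0$.
By \eqref{eq:Q} and $\theta\ge0$, we get $Q(w')\ge Q(w)$.
Each Dyck path is a cyclic shift of at most $2n$ bridges, whence
\begin{equation}\label{eq:dyck}
 Q(\Dyck_n)\ge\frac1{2n(n+1)}\ge\frac1{4n^2}.
\end{equation}

\emph{Step 3: concentration.}
By \eqref{eq:weight}, \eqref{eq:Q} and \eqref{eq:dyck}, every path $w$ satisfies
\begin{equation}\label{eq:domination}
 \PP(W_n=w)\le\ee^{2c}\frac{Q(w)}{Q(\Dyck_n)}\le4\,\ee^{2c}n^2\,Q(w).
\end{equation}
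The points $t_{2j-1}$ and $t_{2j}$ lie in $[\frac{j-1}n,\frac jn]$, and $p$ is monotone with values in $[0,1]$.
So the $Q$-means of $\Nodd_i$ and $\Neven_i$ are within $1$ of $n\int_0^{i/n}p=\frac n2U(\frac in)$.
Hoeffding's inequality \cite{Hoeffding} states that a sum of at most $n$ independent $\{0,1\}$-valued variables differs from its mean by more than $\eps n$ with probability at most $2\ee^{-2\eps^2n}$.
A union bound over our $2n$ sums gives $Q(\Delta>\eps n+1)\le4n\,\ee^{-2\eps^2n}$, and \eqref{eq:tail} follows from \eqref{eq:domination}.
The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\section{Avoiding 321}\label{sec:321}

\subsection{A bijection with Dyck paths}
For $S\subseteq[n]$ and $x\ge 0$, write $S^c:=[n]\setminus S$ and $S(x):=\#\{s\in S:s\le x\}$.
Given $\sigma\in\Av_n(321)$, let $A:=\{i:\sigma(i)<i\}$ and $B:=\{\sigma(i):i\in A\}$. We interleave these two sets into a path:
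\begin{equation}\label{eq:interleave}
 w_{2i-1}=+1\iff i\notin A,\qquad\qquad w_{2i}=+1\iff i\in B.
\end{equation}
The encoding by $(A,B)$ goes back to Billey, Jockusch and Stanley \cite{BJS}, and is also the one used in \cite{BDFKM}.
It is known to turn inversions into the area under a two-coloured Motzkin path \cite{CEKS,Elizalde}, and \eqref{eq:interleave} is such a path with each step split in two.
We include a proof of what we need.

\begin{lem}\label{lem:321}
The map $\sigma\mapsto w$ is a bijection from $\Av_n(321)$ to $\Dyck_n$.
Moreover, $\sigma$ is increasing on $A$ and on $A^c$, and $|\area(w)-4\inv(\sigma)|\le n$.
\end{lem}

\begin{proof}
Avoiding $321$ means that $\ell_ir_i=0$ for all $i$.
By \eqref{eq:lr}, we then have $r_i=0$ on $A$ and $\ell_i=0$ on $A^c$.
So $\sigma$ is increasing on both sets, and is therefore determined by $(A,B)$. Also,
\begin{equation}\label{eq:inv321}
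 \inv(\sigma)=\sum_{i\in A}\ell_i=\sum_{a\in A}a-\sum_{b\in B}b=\sum_{i=1}^n\big(B(i)-A(i)\big).
\end{equation}

We claim that the pairs $(A,B)$ that occur are those with
\begin{equation}\label{eq:ballot}
 |A|=|B|\qquad\text{and}\qquad A(i)\le B(i-1)\quad\text{for all }i\in[n].
\end{equation}
These conditions are necessary since $\sigma(a)<a$ on $A$.
Conversely, assume them, and let $\sigma$ map $A$ onto $B$ and $A^c$ onto $B^c$ increasingly.
It is a union of two increasing sequences, so it avoids $321$.
For $i\in A$ we have $B(\sigma(i))=A(i)\le B(i-1)$ with $\sigma(i)\in B$, so $\sigma(i)<i$.
For $i\notin A$ we have $B^c(\sigma(i))=A^c(i)>B^c(i-1)$, so $\sigma(i)\ge i$. This proves the claim.

Finally, \eqref{eq:interleave} is a bijection between all pairs of subsets of $[n]$ and all paths, under which
\[ h_{2i-1}=2\big(B(i-1)-A(i)\big)+1,\qquad h_{2i}=2\big(B(i)-A(i)\big). \]
So \eqref{eq:ballot} says that $h_{2n}=0$ and that the heights at odd times are positive, which means $w\in\Dyck_n$.
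By \eqref{eq:inv321}, $\area(w)-4\inv(\sigma)=\sum_{i=1}^n(h_{2i-1}-h_{2i})$, and each term is $\pm1$.
\end{proof}

\subsection{The limit shape}

\begin{proof}[Proof of Theorem~\ref{thm:321} for $\beta>0$]
Write $\sigma=\tau_n^{\beta,321}$ and $f=f^{321}_\beta$.
By Lemma~\ref{lem:321}, the path of $\sigma$ satisfies \eqref{eq:weight} with $\theta=\beta/2$ and $c=\beta/4$.
We have $\Nodd_i=A^c(i)$ and $\Neven_i=B(i)$.
So Proposition~\ref{prop:lln} shows that almost surely, uniformly in $x\in[0,1]$,
\begin{equation}\label{eq:counts}
 \frac{A^c(nx)}n,\ \frac{B(nx)}n\longrightarrow\frac{U(x)}2,\qquad\text{and hence}\qquad
 \frac{A(nx)}n,\ \frac{B^c(nx)}n\longrightarrow\frac{D(x)}2.
\end{equation}
In particular, $\frac1n\sum_{a\in A}\delta_{a/n}$ converges weakly to the measure with distribution function $D/2$, which is
\[ \nu:=(1-p(x))\,\dd x=\frac{\dd x}{1+\ee^{\beta(1/2-x)}}. \]
Since $\sigma$ maps $A$ increasingly onto $B$, we have $B(\sigma(a))=A(a)$ for $a\in A$.
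By \eqref{eq:counts}, this gives $U(\sigma(a)/n)=D(a/n)+o(1)$, uniformly in $a\in A$.
Lemma~\ref{lem:curves} and the uniform continuity of $U^{-1}$ turn this into $\sigma(a)/n=f(a/n)+o(1)$. Thus
\[ \frac1n\sum_{a\in A}\delta_{(a/n,\,\sigma(a)/n)}\longrightarrow(x,f(x))_\#\nu. \]
The other points of $\sigma$ are $(\sigma^{-1}(b),b)$ for $b\in B^c$.
The map $\sigma^{-1}$ sends $B^c$ increasingly onto $A^c$, and the pair $(B^c,A^c)$ has the same limits in \eqref{eq:counts} as $(A,B)$.
By the same argument, these points contribute $(f(x),x)_\#\nu$.
The sum of the two limits is $\mu^{321}_\beta$.
\end{proof}

\section{Avoiding 231}\label{sec:231}

\subsection{A bijection with Dyck paths}
Match the steps of $w\in\Dyck_n$ like parentheses: an up step at time $k$ is matched with the down step at the first time $l>k$ such that $h_l=h_k-1$.
Define $\sigma_w(i):=j$ when the $i$th up step is matched with the $j$th down step.
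This is Knuth's stack encoding \cite[Section 2.2.1]{Knuth}.
For the link between inversions and area, see \cite{BK}. Hoffman, Rizzolo and Slivken \cite{HRS} used the excursions between matched steps to describe uniform $231$-avoiding permutations.

\begin{lem}\label{lem:231}
The map $w\mapsto\sigma_w$ is a bijection from $\Dyck_n$ to $\Av_n(231)$, and $\area(w)=2\inv(\sigma_w)+n$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
A nonempty Dyck path factors uniquely as $w=(w',+1,w'',-1)$, with $w'\in\Dyck_m$, $w''\in\Dyck_{m'}$ and $m+m'=n-1$.
In one-line notation, $\sigma_w=(\sigma_{w'},\,n,\,m+\sigma_{w''})$.
On the other hand, a permutation avoids $231$ exactly when the entries before $n$ are smaller than those after $n$ and both blocks avoid $231$.
So the map is a bijection.
The formula follows from
\[
 \inv(\sigma_w)=\inv(\sigma_{w'})+\inv(\sigma_{w''})+m',\qquad \area(w)=\area(w')+\area(w'')+2m'+1.\qedhere
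\]
\end{proof}

\subsection{The limit shape}

\begin{proof}[Proof of Theorem~\ref{thm:231} for $\beta>0$]
Write $\sigma_n=\tau_n^{\beta,231}$ and $f=f^{231}_\beta$.
By Lemma~\ref{lem:231}, the path of $\sigma_n$ satisfies \eqref{eq:weight} with $\theta=\beta$ and $c=\beta/2$.
Apply Proposition~\ref{prop:lln} and add the odd and even counts.
Almost surely, uniformly in $k$, the first $k$ steps contain $nU(\frac k{2n})+o(n)$ up steps, and hence $nD(\frac k{2n})+o(n)$ down steps.
We fix a realization where this holds, and let $\mu$ be a subsequential limit of $(\mu_{\sigma_n})$.
\smallskip

\emph{The support of $\mu$.}
Put $H:=U-D$. Suppose that the $i$th up step occurs at time $2ns$ and its matching down step at time $2nt$. The heights at these times differ by $1$. So, uniformly in $i$,
\[ \frac in=U(s)+o(1),\qquad\frac{\sigma_n(i)}n=D(t)+o(1),\qquad H(s)=H(t)+o(1). \]
Each point of the support of $\mu$ is a limit of points $(i/n,\sigma_n(i)/n)$ along a subsequence.
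By compactness, it equals $(U(s),D(t))$ for some $s\le t$ in $[0,1]$ with $H(s)=H(t)$.

Now $H(1-t)=H(t)$ by \eqref{eq:sym}, and $H'=4p-2>0$ on $[0,\frac12)$.
So either $t=s$, or $t=1-s$ with $s<\frac12$.
In the first case the point is on the graph of $f$, by Lemma~\ref{lem:curves}.
In the second case, by \eqref{eq:sym}, it is on the segment
\[ L:=\{(x,1-x):0\le x<x^*\},\qquad\text{where }x^*:=U(\tfrac12). \]
Therefore $\mu=(x,f(x))_\#\nu+(x,1-x)_\#\nu'$ for two measures $\nu$ on $[0,1]$ and $\nu'$ on $[0,x^*)$.
\smallskip

\emph{The densities.}
The first marginal of $\mu$ is uniform, so $\nu+\nu'=\Leb$. In particular, $\nu$ has density $1$ on $[x^*,1]$.
The segment $L$ lies strictly above the height $1-x^*=D(\frac12)=f(x^*)$.
Since the second marginal is uniform, we get, for $x\le x^*$,
\[ \nu([0,x])=\mu\big([0,1]\times[0,f(x)]\big)=f(x). \]
So $\nu$ has density $f'$ on $[0,x^*]$.
Finally $f'(U(t))=D'(t)/U'(t)=\ee^{\beta(2t-1)}$, so $f'\le1$ exactly on $[0,x^*]$.
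Hence $\nu$ has density $\min(1,f')$ and $\nu'$ has density $\max(0,1-f')$, that is, $\mu=\mu^{231}_\beta$.
\end{proof}

\section{Nonpositive bias and partition functions}\label{sec:negative}

\begin{proof}[Proof of Theorems~\ref{thm:231} and~\ref{thm:321} for $\beta\le0$]
Let $\alpha$ be either pattern, and fix $\eps>0$. We claim that
\begin{equation}\label{eq:fewinv}
 \sum_n\PP\big(\inv(\tau_n^{\beta,\alpha})>\eps n^2\big)<\infty.
\end{equation}
For $\beta=0$, the associated path satisfies \eqref{eq:weight} with $\theta=c=0$.
Then $U(t)=t$, so $h_{2i}=2(\Nodd_i+\Neven_i-i)\le4\Delta(w)$ and $\area(w)\le2n(4\Delta(w)+1)$.
By Lemmas~\ref{lem:321} and~\ref{lem:231}, the number of inversions is at most $\area(w)+n$, and \eqref{eq:fewinv} follows from \eqref{eq:tail}.
For $\beta<0$, the permutations with more than $\eps n^2$ inversions have smaller weights than all the others.
Their total probability is thus at most what it is for $\beta=0$, which proves the claim.

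By the Borel--Cantelli lemma, $\sigma_n=\tau_n^{\beta,\alpha}$ almost surely has $o(n^2)$ inversions.
From \eqref{eq:lr} we get the Diaconis--Graham bound \cite{DG}, $\sum_i|i-\sigma_n(i)|\le2\inv(\sigma_n)$. So $\int|x-y|\,\dd\mu_{\sigma_n}\to0$.
Every subsequential limit is then a permuton supported on the diagonal, and must be the diagonal permuton.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
Let $\beta\ge0$, and take $\theta=\beta$ for $231$ and $\theta=\beta/2$ for $321$.
By \eqref{eq:weight} and \eqref{eq:Q}, $Z_n^{\beta,\alpha}$ is within a factor $\ee^{c}$ of $K_nQ(\Dyck_n)$.
So \eqref{eq:dyck} gives $\log Z_n^{\beta,\alpha}=\log K_n+O(\log n)$.
Since $\sum_k(\frac12-t_k)=0$, we are left with a Riemann sum:
\[ \log K_n=\sum_{k=1}^{2n}\log\big(1+\ee^{\theta(1-2t_k)}\big)=n\Lambda(\theta)+O(1). \]
For $\beta<0$ and any $\eps>0$, we have, as in \cite{BDFKM},
\[ \ee^{\beta\eps n}\,\PP\big(\inv(\tau_n^{0,\alpha})\le\eps n^2\big)\le Z_n^{\beta,\alpha}/Z_n^{0,\alpha}\le1. \]
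The probability tends to $1$ by \eqref{eq:fewinv}, so $\frac1n\log Z_n^{\beta,\alpha}\to\Lambda(0)=\log4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J.~Bandlow and K.~Killpatrick.
An area-to-inv bijection between Dyck paths and 312-avoiding permutations.
\emph{Electron. J. Combin.} 8 (2001), R40.

\bibitem{BBE} D.~Beltoft, C.~Boutillier and N.~Enriquez.
Random Young diagrams in a rectangular box.
\emph{Mosc. Math. J.} 12 (2012). arXiv:1008.0846.

\bibitem{BJS} S.~Billey, W.~Jockusch and R.~Stanley.
Some combinatorial properties of Schubert polynomials.
\emph{J. Algebraic Combin.} 2 (1993), 345--374.

\bibitem{BDFKM} T.~Budzinski, V.~Dubach, V.~F\'eray, M.~S.~Kammoun and M.~Ma\"ida.
Large deviation principles for pattern-avoiding permutations, and limit shapes for constrained Mallows permutations.
arXiv:2604.23751 (2026). Extended abstract in \emph{AofA 2026}, LIPIcs 381, 18:1--18:16.

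\bibitem{CEKS} S.-E.~Cheng, S.~Elizalde, A.~Kasraoui and B.~Sagan.
Inversion polynomials for 321-avoiding permutations.
\emph{Discrete Math.} 313 (2013). arXiv:1112.6014.

\bibitem{DG} P.~Diaconis and R.~L.~Graham.
Spearman's footrule as a measure of disarray.
\emph{J. Roy. Statist. Soc. Ser. B} 39 (1977), 262--268.

\bibitem{DM} A.~Dvoretzky and Th.~Motzkin.
A problem of arrangements.
\emph{Duke Math. J.} 14 (1947), 305--313.

\bibitem{Elizalde} S.~Elizalde.
Continued fractions for permutation statistics.
arXiv:1703.08742 (2017).

\bibitem{Fristedt} B.~Fristedt.
The structure of random partitions of large integers.
\emph{Trans. Amer. Math. Soc.} 337 (1993), 703--735.

\bibitem{Hoeffding} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HRS} C.~Hoffman, D.~Rizzolo and E.~Slivken.
Pattern-avoiding permutations and Brownian excursion, Part I: shapes and fluctuations.
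\emph{Random Structures Algorithms} 50 (2017). arXiv:1406.5156.

\bibitem{Knuth} D.~E.~Knuth.
\emph{The Art of Computer Programming, Vol.~1: Fundamental Algorithms}.
Addison-Wesley, 1968.

\bibitem{Labbe} C.~Labb\'e.
On the scaling limits of weakly asymmetric bridges.
\emph{Probab. Surv.} 15 (2018). arXiv:1609.05617.

\bibitem{MPP} S.~Melczer, G.~Panova and R.~Pemantle.
Counting partitions inside a rectangle.
\emph{SIAM J. Discrete Math.} 34 (2020). arXiv:1805.08375.

\bibitem{Vervaat} W.~Vervaat.
A relation between Brownian bridge and Brownian excursion.
\emph{Ann. Probab.} 7 (1979), 143--149.

\end{thebibliography}

\end{document}
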